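# The least time of state transfer between spatially separated qubits in antiferromagnet-based NMR quantum registers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two nuclear qubits at distance $r$ in a thin easy-axis antiferromagnetic plate are considered. Their indirect coupling is treated to all orders in the hyperfine coupling $g$, within the long-wave magnon model. The least time needed to transfer a qubit state, or to prepare a Bell pair, with error $\epsilon$ is found up to an absolute constant factor, for all $r$, $g$ and $\epsilon\le1/4$. This time is reached by a ramp of the uniform field alone, and no local modulation of qubit frequencies and couplings improves on it by more than that factor. For $r\ll D/g$, where $D$ is the magnon stiffness, the exact leading coefficient of the transfer time is obtained. For $r\gtrsim D/g$, where second-order theory fails, the time is of order $(r^2/D)\ln(1/\epsilon)/[\ln\ln(1/\epsilon)]^2$ at small $\epsilon$.

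## 1. Introduction

In Kane's nuclear spin register of 1998, only neighboring qubits interact, and distant ones communicate through a sequence of SWAP operations [1]. Goto, Shimizu and Hashi [2] suggested joining distant nuclear spins by the Suhl–Nakamura interaction [3] in an antiferromagnet. Kokin [4] calculated this interaction for a thin easy-axis plate, in second order in the hyperfine coupling. He found it proportional to $K_0(r/\rho)$, with a range $\rho$ that diverges as the magnon gap closes. He conjectured that distant qubits can be entangled, and their states transferred, in this way. Field gradients and decoherence were studied afterwards [5]. Related second-order couplings have been derived for ferromagnets [6,7] and photonic band edges [8].

Second-order theory fails when $\rho$ reaches $D/g$, because the qubit and the magnon then form a bound state. Such states and their splitting are known in quantum optics [9]. Adiabatic transfer through localized states has been studied for one-dimensional chains, with local gates [10] and with a single global pulse [11]. The latter idea is used below. As for lower limits, the Lieb–Robinson bound [12] is linear in distance, and a sharp bound for exact transfer through a dispersionless line was obtained recently [13]. To our knowledge, the optimal time for coupling through a band edge has not been determined.

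In this paper it is shown that, for the plate of [4], the least time for transfer with error $\epsilon$ equals, up to an absolute constant factor,

$$
\mathcal T=\min_{\rho>0}\left\{\frac{\rho^2}{D}\ln\frac1\epsilon+\frac{2\pi D/g^2+\rho^2/D}{K_0(r/\rho)}\right\}.\tag{1}
$$

The term containing $g$ is the exchange time implied by [4]. The other two terms are absent from second-order theory. We construct a field ramp that works in time of order $\mathcal T$ at every distance, and prove a matching lower bound for arbitrary local control.

## 2. Easy-axis antiferromagnet plate with two nuclear qubits

We use the model of [4]: an infinite plate at zero temperature, the lower magnon branch, and its long-wave dispersion

$$
\omega_-=\gamma_S(B_C-B)+Dk^2,\qquad D=\gamma_S\xi^2B_E^2a_\perp^2/2B_C .
$$

Here $B$ is the external field, $B_C$ the critical field, $B_E$ the exchange field, $\gamma_S$ the electron gyromagnetic ratio, $a_\perp$ the in-plane lattice parameter, and $\xi\sim1$. We keep the resonant transverse part of the hyperfine interaction. In the frame rotating at the band-edge frequency,

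$$
H=\int Dk^2\,b_{\mathbf k}^\dagger b_{\mathbf k}\,d^2k+\sum_{j=1,2}\Big[\delta_j(t)\sigma_j^+\sigma_j^-+\big(g_j(t)\sigma_j^+b(\mathbf r_j)+\text{h.c.}\big)\Big].\tag{2}
$$

The detunings $\delta_j$ are real, and the couplings obey $|g_j|\le g$. The uniform field shifts both detunings together. Local gates may vary all four functions separately.

For $g_j=g$ and $\delta_j=-D/\rho^2$, second-order theory gives the exchange amplitude

$$
J=\frac{g^2}{2\pi D}K_0(r/\rho).\tag{3}
$$

This is the result of [4], with $I_\perp=2J$ and $g^2=A^2a_\perp^2a_z/4d$. Here $A$ is the hyperfine constant and $d/a_z$ is the plate thickness in lattice units.

From now on, lengths are measured in units of $r$ and times in units of $r^2/D$. One parameter remains:

$$
\kappa=g^2r^2/2\pi D^2 .
$$

The letters $c$ and $C$ denote positive absolute constants, which may change from line to line.

The state without excitations is stationary, so state transfer is decided by the one-excitation sector. Let $c_j$ be the qubit amplitudes, and put $f_j=\bar g_jc_j/g$. Let $\varphi_j(E,t)$ be the wave emitted by qubit $j$ at magnon energy $E$. Averaging over the direction of $\mathbf k$ gives, for $l\ne j$,

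$$
i\dot\varphi_j=E\varphi_j+f_j,\qquad
i\dot c_j=\delta_jc_j+\frac{g_j}{g}\,\frac\kappa2\int_0^\infty\big[\varphi_j+J_0(\sqrt E)\,\varphi_l\big]dE .\tag{4}
$$

Initially $c_1=1$ and all other amplitudes vanish. For any pair of amplitudes we write, for example, $\varphi_\pm=(\varphi_1\pm\varphi_2)/\sqrt2$. The magnon population is

$$
\sum_\pm\int|\varphi_\pm|^2d\mu_\pm,\qquad d\mu_\pm=\frac\kappa2\big[1\pm J_0(\sqrt E)\big]dE .\tag{5}
$$

The self-interaction in (4) contains a logarithmically divergent frequency shift. As usual, we multiply $dE$ by $\Lambda^2/(\Lambda+E)^2$, absorb the shift in $\delta_j$, and let $\Lambda\to\infty$. A *protocol* is any choice of controls for which the $c_j(t)$ converge in this limit. For constant $g_j$ and bounded renormalized detunings they always converge. Indeed, the static Hamiltonians converge in the norm-resolvent sense [14], and the detunings are a bounded perturbation.

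For a protocol of duration $T$, the transfer probability is $P=|c_2(T)|^2$. Let $T^*$ be the infimum of the durations for which $P\ge1-\epsilon$. Define

$$
L=\ln\frac1\epsilon,\qquad \tau(x)=\frac L{x^2}+\frac{\kappa^{-1}+x^{-2}}{K_0(x)},\tag{6}
$$

so that $\mathcal T=\min_x\tau(x)$. We assume $\epsilon\le1/4$, so $L>1$.

## 3. Indirect coupling controlled by the uniform field

In this section $g_j=g$ and $\delta_j=\delta(t)$. The even and odd channels then evolve independently.

### Bound states

Each channel has the Hilbert space $\mathbb C\oplus L^2(\mu_\pm)$, with bare qubit state $q=(1,0)$. Let $(\cdot,\cdot)$ be the bilinear product, taken without complex conjugation, and put $v_z=(1,(z-E)^{-1})$. Eliminating the magnons gives the resolvent

$$
(z-H)^{-1}=0\oplus(z-E)^{-1}+\frac{v_z\,(v_z,\cdot)}{W_\pm(z)-\delta},\tag{7}
$$

where

$$
W_\pm(-x^2)=-x^2-\kappa\ln x\pm\kappa K_0(x),\qquad W_\pm(z)-W_\pm(z')=(z-z')(v_z,v_{z'}).\tag{8}
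$$

We have used $\int_0^\infty J_0(\sqrt E)(E+x^2)^{-1}dE=2K_0(x)$.

The functions $W_\pm$ increase on the negative axis, and $W_+>W_-$ there. Choose any $x_->0$ and set $\delta=W_-(-x_-^2)$. Each channel then has exactly one bound state, of energy $-\Delta_\pm=-x_\pm^2$, with $x_+>x_-$. The splitting $S=\Delta_+-\Delta_-$ obeys the exact equation

$$
S+\kappa\ln(x_+/x_-)=\kappa\,[K_0(x_+)+K_0(x_-)].\tag{9}
$$

Since $0\le\ln(x_+/x_-)\le S/2\Delta_-$, we obtain

$$
\frac{\kappa\,[K_0(x_+)+K_0(x_-)]}{1+\kappa/2\Delta_-}\le S\le2\kappa K_0(x_-).\tag{10}
$$

For weak coupling this reproduces $S=2J$. Unlike (3), the exact splitting stays finite as $x_-\to0$.

We also need the quantities

$$
\beta_\pm=\Delta_\pm W_\pm'(-\Delta_\pm)=x_\pm^2+\frac\kappa2\,[1\pm x_\pm K_1(x_\pm)],\qquad \beta_+\ge\beta_- .\tag{11}
$$

### Continuation to complex detuning

The adiabatic estimate must hold uniformly in $\kappa$, including when the bound state is almost entirely a magnon. Fix a channel and a real detuning $\delta_0$, with bound-state parameters $\Delta$ and $\beta=\Delta\|v_{-\Delta}\|^2$.

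In the disc $|z+\Delta|\le\Delta/4$, each component of $v_z$ equals the corresponding component of $v_{-\Delta}$ times $(1+\zeta)^{-1}$, with $|\zeta|\le1/4$. Hence, for $z$ and $z'$ in the disc,

$$
\|v_z\|^2\le2\beta/\Delta,\qquad \operatorname{Re}(v_z,v_{z'})\ge\beta/2\Delta .\tag{12}
$$

By (8), $|W(z)-\delta_0|\ge\beta/8$ on the boundary circle.

Now let $\delta$ be complex, with $|\delta-\delta_0|<\beta/16$. By Rouché's theorem, $W(z)=\delta$ has exactly one root $z_\delta$ in the disc. By (8) and (12), $|z_\delta+\Delta|\le\Delta/8$. By (7), the resolvent is bounded by $C/\Delta$ on the circle. The eigenvector and the reduced resolvent,

$$
\psi=\frac{v_{z_\delta}}{\sqrt{(v_{z_\delta},v_{z_\delta})}},\qquad R=\frac1{2\pi i}\oint\frac{(H-z)^{-1}}{z-z_\delta}\,dz,
$$

are therefore analytic in $\delta$, with

$$
\|\psi\|\le2,\qquad\|R\|\le C/\Delta .\tag{13}
$$

### The field ramp

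For $|t|<T/2$ and a parameter $\Delta_0>0$, take

$$
\delta(t)=W_-\big(-\Delta_-(t)\big),\qquad \Delta_-(t)=\frac{\Delta_0}{\cos^2(\pi t/T)} .\tag{14}
$$

Put $s=\tan(\pi t/T)$, $\langle s\rangle=\sqrt{1+s^2}$ and $\nu=\pi/\Delta_0T$, so that $\Delta_-=\Delta_0(1+s^2)$. After the phase $\exp(i\int\Delta_\pm dt)$ is removed, the Schrödinger equation in each channel becomes

$$
i\nu\chi'=V\chi,\qquad V=(H+\Delta_\pm)/\Delta_- ,
$$

where the prime means $d/ds$.

Let $s_0$ be real and $|s-s_0|\le\langle s_0\rangle/100$. Equations (8) and (12) give $|\delta(s)-\delta(s_0)|<\beta_-/16$. Since $\beta_+\ge\beta_-$ and $\Delta_+\ge\Delta_-$, the bounds (13) apply to both channels. Thus $\psi$ and $Q=\Delta_-R$ are analytic on all these discs and bounded by an absolute constant. They satisfy $Q\psi=0$, $(\psi,Q\,\cdot)=0$ and $VQ=1-\psi(\psi,\cdot)$.

We now truncate the adiabatic series optimally, following the method of [15]. Set $\alpha_0=1$ and $y_0=0$, and define

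$$
y_{n+1}=iQ(\alpha_n\psi'+y_n'),\qquad \alpha_{n+1}=\int_{-\infty}^s(\psi',y_{n+1})\,ds .
$$

The vectors $\chi_n=\alpha_n\psi+y_n$ obey $(\psi,\chi_n')=0$ and $V\chi_{n+1}=i\chi_n'$. Consequently

$$
\tilde\chi=\sum_{n=0}^N\nu^n\chi_n+\nu^{N+1}y_{N+1}
\quad\text{satisfies}\quad
i\nu\tilde\chi'-V\tilde\chi=i\nu^{N+2}y_{N+1}' .\tag{15}
$$

For $0<b\le b_0=1/200$, let $\|y\|_b$ be the supremum of $\langle s_0\rangle\|y(s)\|$ over real $s_0$ and $|s-s_0|\le b\langle s_0\rangle$. Cauchy's estimate gives $\|\psi'\|_{b_0}\le C$, and so $\|y_1\|_{b_0}\le C$.

Integrating along the real axis and then along a radius gives $|\alpha_n|\le C\|y_n\|_b$ on the same discs, for $n\ge1$. A second use of Cauchy's estimate gives

$$
\|y_{n+1}\|_{b'}\le C\|y_n\|_b/(b-b'),\qquad b'<b .
$$

Decreasing $b$ in $N$ steps of size $b_0/2N$, we find, with an absolute constant $C_1$,

$$
\|y_n\|_{b_0/2}\le C(C_1N)^{n-1},\qquad 1\le n\le N+1 .
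$$

On the real axis it follows that $\|y'_{N+1}\|\le C(C_1N)^N\langle s\rangle^{-2}$.

Let $\nu$ be small and take $N=\lfloor1/(eC_1\nu)\rfloor$. By (15) and Duhamel's formula, $\tilde\chi$ follows an exact solution to within

$$
\nu^{N+1}\int\|y_{N+1}'\|\,ds\le Ce^{-c/\nu}.
$$

As $s\to-\infty$, $\tilde\chi\to q$. As $s\to+\infty$, $\tilde\chi\to(1+O(\nu))q$, with a scalar factor.

To keep the detuning bounded, we stop the ramp at $|s|=s_1$. Since $\|\psi-q\|^2\le C\kappa/\Delta_-$, this adds an error of at most $C(\nu+\sqrt{\kappa/\Delta_0})/s_1$. For large $s_1$ it is negligible, uniformly for $\Delta_0$ in any compact interval.

Let $u_\pm$ be the amplitudes for returning to $q$ in the two channels. The evolution is unitary, so we have proved

$$
1-|u_\pm|\le Ce^{-c\Delta_0T},\qquad \Phi\equiv\arg\frac{u_+}{u_-}=\int S\,dt+O(\nu).\tag{16}
$$

The final qubit amplitudes are $c_{1,2}=(u_+\pm u_-)/2$. Hence

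$$
P=\sin^2(\Phi/2)+O(e^{-c\Delta_0T}).\tag{17}
$$

### Duration of the transfer

Fix any $x>0$. Put $T=C_2\tau(x)$, with a large absolute constant $C_2$, and start from $\Delta_0=x^2/2$.

For $|t|\le T/4$ we have $x^2/2\le\Delta_-\le x^2$. There (10) gives $S\ge K_0(x)/(\kappa^{-1}+x^{-2})$. Therefore

$$
\int S\,dt\ge C_2/2,\qquad \Delta_0T\ge C_2L/2 .
$$

For large $C_2$ we then have $\Phi>\pi$, and the errors in (16) and (17) are below any fixed fraction of $\epsilon$.

Now increase $\Delta_0$ at fixed $T$. The error bounds only improve, while $\int S\,dt\le2\kappa TK_0(\sqrt{\Delta_0})\to0$. The phase $\Phi$ is continuous in $\Delta_0$, so it passes through $\pi$ and through $\pi/2$. The first value gives transfer with error at most $\epsilon$. The second gives the Bell state $(|10\rangle+i|01\rangle)/\sqrt2$ with error at most $\epsilon$. Thus

$$
T^*\le C\mathcal T.\tag{18}
$$

## 4. Indirect coupling under arbitrary local control

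Consider any protocol on $[0,T]$ that ends with $P\ge1/20$ and with magnon population at most $\epsilon$. Transfer with error $\epsilon$ meets these conditions. So does preparation of a state $(|10\rangle+e^{i\eta}|01\rangle)/\sqrt2$ with error $\epsilon$, because then $|c_1|+|c_2|\ge\sqrt{3/2}$.

As in [13], we work with the sources $f_j$ rather than with the controls. We switch the couplings off for $t>T$, and write $\hat f(z)=\int_0^\infty e^{izt}f(t)\,dt$.

### Balance of excitations

The field of one qubit at the other is $\Sigma*f$, where

$$
\Sigma(t)=-\frac\kappa{2t}e^{i/4t}\quad(t>0),\qquad \hat\Sigma(z)=-\kappa K_0(\sqrt{-z}).\tag{19}
$$

Define

$$
N_j(t)=\frac\kappa2\int_0^\infty|\varphi_j|^2dE,\qquad X_j(t)=2\int_0^t\operatorname{Im}\big(\bar f_j\;\Sigma*f_l\big)\,dt'\quad(l\ne j).
$$

At finite cutoff, (4) shows that the derivative of $|c_j|^2+N_j$ is $\dot X_j$. The detunings and self-interactions drop out.

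By partial fractions, the cutoff version of $\hat\Sigma$ converges uniformly on every horizontal line in the upper half-plane. Dominated convergence and Fatou's lemma therefore give

$$
|c_1|^2+N_1\le1+X_1,\qquad |c_2|^2+N_2\le X_2,\tag{20}
$$

$$
|c_1|^2+|c_2|^2+\sum_\pm\int|\varphi_\pm|^2d\mu_\pm\le1 .\tag{21}
$$

Apart from $|f_j|\le|c_j|$, nothing else about the controls will be used. For $\operatorname{Re}w\ge0$ we need the standard bounds

$$
|K_0(w)|\le C\ln(2+1/|w|),\qquad|K_0(w)|\le C|w|^{-1/2}e^{-\operatorname{Re}w}.\tag{22}
$$

### The limit set by the coupling

The norm of $\Sigma*$ on $L^2(0,T)$ is at most $e\sup_\omega|\hat\Sigma(\omega+i/T)|$. By (22) this is at most $C\kappa\ln(2+T)$. Since $|f_1|^2+|f_2|^2\le1$, (20) gives

$$
P\le C\kappa T\ln(2+T).\tag{23}
$$

### The limit set by the distance

This step is analogous to the gain bound for a passive two-port network [16]. Put $z=\omega+i/T$ and

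$$
w=\sqrt{-z}=a-ib=|w|e^{-i\theta},\qquad 2ab=1/T .
$$

We average (20) over $t>0$ with the weight $(2/T)e^{-2t/T}$. Since $T^{-1}\int_0^\infty|z-E|^{-2}dE=2\theta$, Plancherel's theorem shows that the average of $N_j$ is

$$
n_j=\frac\kappa\pi\int\theta\,|\hat f_j(z)|^2d\omega .
$$

The average of either $X_j$ is at most

$$
\frac\kappa\pi\int|K_0(w)||\hat f_1||\hat f_2|\,d\omega\le m\sqrt{n_1n_2},\qquad m=\sup_\omega\frac{|K_0(w)|}\theta .
$$

Since $\theta\ge b/|w|$, (22) gives $|K_0(w)|/\theta\le C|w|^{1/2}e^{-a}/b$. For $b\ge a$ this is at most $C\sqrt{aT}\,e^{-a}$. For $b\le a$ it is at most $CTa^{3/2}e^{-a}$. Hence $m\le C(\sqrt T+T)$.

The averaged inequalities (20) imply

$$
n_1\le1+m\sqrt{n_1n_2},\qquad e^{-2}P+n_2\le m\sqrt{n_1n_2}.
$$

If $m^2\le1/2$, they give in turn $n_2\le m^2n_1$, $n_1\le2$ and $P\le2e^2m^2$. If $m^2>1/2$, then $T\ge c$. In both cases

$$
P\le CT.\tag{24}
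$$

This bound does not involve $\kappa$.

### The limit set by the error

From (23) and (24) we have $T\ge c$ and $\kappa^{-1}\le CT\ln(2+T)$. Let $L_0$ be a large absolute constant.

Suppose first that $L\le L_0$ or $T\ge L^2$. Take $x=\min(1,T^{-1/4})$. Then $L/x^2\le CT$ and $K_0(x)\ge c\ln(2+T)$, so $\tau(x)\le CT$.

It remains to treat $L>L_0$ and $c\le T<L^2$. Put

$$
\Delta=L/(2000\,T),\qquad h_j=\sqrt\kappa\,\hat f_j,\qquad|h|^2=|h_1|^2+|h_2|^2 .
$$

The quantities $T$, $1/T$, $\Delta$ and $1/\Delta$ are all bounded by polynomials in $L$.

Apply Plancherel's theorem to $X_2(T)$ on the real axis, where the logarithmic singularity of $\hat\Sigma$ is integrable. This gives

$$
P\le\frac1{2\pi}\int|K_0(\sqrt{-\omega})|\,|h(\omega)|^2d\omega,\qquad\int|h|^2d\omega\le2\pi\kappa T.\tag{25}
$$

We estimate three frequency regions separately.

*Region $\omega\ge\Delta$.* We have $|\varphi_\pm(E,T)|=|\hat f_\pm(E)|$ and $1-|J_0(\sqrt E)|\ge c\min(1,E)$. The condition on the final magnon population therefore gives

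$$
\int_0^\infty\min(1,E)\,|h(E)|^2dE\le C\epsilon .\tag{26}
$$

This region contributes to (25) at most $e^{-L}$ times a polynomial in $L$.

*Region $|\omega|\le\Delta$.* Integrating the first equation of (4) over $[0,T]$ gives, for all complex $z$,

$$
\hat f_\pm(z)=(z-E)\int_0^Te^{izt}\varphi_\pm(E,t)\,dt+ie^{izT}\varphi_\pm(E,T).\tag{27}
$$

Take the $L^2(\mu_\pm)$ norm over $1\le E\le2$. This interval has measure at least $c\kappa$, so (21) yields

$$
|h(z)|\le C\,[1+T(2+|z|)]\,e^{T|z|}.
$$

Thus the entire function $h$ is bounded on $|z|\le80\Delta$ by a number $M$ equal to $e^{0.04L}$ times a polynomial in $L$.

We extend the smallness (26) below the band edge by polynomial extrapolation, a classical device (compare [17]). The Taylor polynomial $p$ of $h$ of degree $n$ approximates $h$ within $40^{-n}M$ on $|z|\le2\Delta$.

Expand $p$ in Legendre polynomials on $[\Delta,2\Delta]$. In the standard variable, $[-\Delta,\Delta]$ becomes $[-5,-1]$, where the $k$-th Legendre polynomial is bounded by $10^k$. The Cauchy–Schwarz inequality gives

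$$
\max_{[-\Delta,\Delta]}|p|\le20^n\Big(\Delta^{-1}\int_\Delta^{2\Delta}|p|^2\Big)^{1/2}.
$$

It follows that

$$
\max_{[-\Delta,\Delta]}|h|\le20^n\Big(\Delta^{-1}\int_\Delta^{2\Delta}|h|^2\Big)^{1/2}+2^{1-n}M .
$$

Choose $n=\lfloor L/12\rfloor$. Then $20^n\le e^{L/4}$ and $2^{-n}\le2e^{-0.057L}$. By (26), the maximum is at most $e^{-L/60}$ times a polynomial in $L$.

For large $L_0$, the first two regions together contribute less than $1/40$ to (25).

*Region $\omega\le-\Delta$.* With $x=\sqrt\Delta$, we are left with

$$
\frac1{40}\le\frac1{2\pi}\int_\Delta^\infty K_0(\sqrt y)\,|h(-y)|^2dy\le\kappa TK_0(x).\tag{28}
$$

For a second estimate, put $z=-y$ in (27), divide by $E+y$, and take the $L^2(\mu_\pm)$ norm. Note that $\int(E+y)^{-2}d\mu_\pm\ge c\kappa/(1+y)$. Squaring, integrating over $y$, and using Plancherel's theorem with (21), we obtain

$$
\int_\Delta^\infty\frac{|h(-y)|^2}{1+y}\,dy\le C(T+\Delta^{-1})\le CT .
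$$

If $x\ge1$, then $(1+y)K_0(\sqrt y)\le Cx^2K_0(x)$ for all $y\ge x^2$. The first inequality in (28) then gives

$$
\frac1{x^2K_0(x)}\le CT.\tag{29}
$$

If $x<1$, (29) follows directly from $x^{-2}=2000\,T/L$.

Finally, $L/x^2=2000\,T$. Together with (28) and (29), this gives $\tau(x)\le CT$. In all cases, therefore,

$$
T\ge c\,\mathcal T.\tag{30}
$$

## 5. The least time of state transfer

Equations (18) and (30) establish the main result.

**Theorem.** *In the model (2), there are absolute constants $c,C>0$ such that, for all $r,g,D>0$ and $0<\epsilon\le1/4$,*

$$
c\,\mathcal T\le T^*\le C\,\mathcal T,
$$

*with $\mathcal T$ given by (1). The upper bound is reached by the uniform ramp (14) at constant hyperfine coupling. The lower bound holds for all local controls. The same bounds hold for preparing a Bell pair from one excitation.*

Two limiting cases show the content of this law.

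**a) Distances $r\ll D/g$.** Here the leading coefficient can be found exactly. Let $\kappa\to0$ and $\ell=\ln(1/\kappa)$, and put $T=2\phi/(\kappa\ell)$ with fixed $0<\phi<\pi/2$. We show that the best transfer probability tends to $\sin^2\phi$.

For the ramp (14), take $\Delta_0=\ell/T$, so that $\nu\to0$ and $\kappa/\Delta_0\to0$. The upper bound in (10) gives $S\le(1+o(1))\kappa\ell$, and hence $x_+^2\le2x_-^2$. The lower bound then gives $S=(1+o(1))\kappa\ell$ at each fixed $t/T$. By dominated convergence, $\Phi\to2\phi$. By (17), $P\to\sin^2\phi$.

For an arbitrary protocol, put $t_1=T/\ell$. Let $\Sigma_0(t)=-\kappa/2t$ on $[1,t_1]$, and zero elsewhere. Its $L^1$ norm is $j=(\kappa/2)\ln t_1$, and $jT\to\phi$.

Convolution with $e^{-t}\Sigma$ has norm $O(\kappa)$, by (19) and (22). The remainder $\Sigma-e^{-t}\Sigma-\Sigma_0$ has $L^1(0,T)$ norm $O(\kappa\ln\ell)$. Let $Y_{1,2}$ be the fluxes $X_{1,2}$ computed with $\Sigma_0$ in place of $\Sigma$. They differ from $X_{1,2}$ by $O(\kappa T\ln\ell)=o(1)$.

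The anti-Hermitian part of $\Sigma_0*$ has norm $O(\kappa)$, because $\int_1^{t_1}t^{-1}\sin\omega t\,dt$ is uniformly bounded. Hence $Y_1+Y_2=o(1)$, and (20) gives

$$
|c_2|^2\le Y_2+o(1),\qquad|c_1|^2\le1-Y_2+o(1).
$$

During the delay $t_1$, the function $Y_2$ changes by at most $2jt_1=o(1)$. There is therefore $\eta\to0$, independent of the protocol, such that

$$
\dot Y_2\le2j\sqrt{(Y_2+\eta)(1+\eta-Y_2)},
$$

with both factors positive. Integration gives $|c_2(t)|^2\le\sin^2\phi+o(1)$ for all $t\le T$.

In physical units, at fixed $\epsilon$ and as $gr/D\to0$,

$$
T^*=(1+o(1))\,\frac{2\pi D\arccos\sqrt\epsilon}{g^2\ln(D/gr)} .\tag{31}
$$

The uniform field is thus asymptotically optimal, including the coefficient. To logarithmic accuracy, the diverging range of [4] is replaced by $D/g$.

**b) Distances $r\ge D/g$.** Now $\kappa\ge1/2\pi$. The choice $x=\frac12\ln(2+L)$ gives $\tau(x)\le CL/\ln^2(2+L)$.

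Conversely, if $x\le2\ln(2+L)$, the term $L/x^2$ is at least of this order. For larger $x$, the term $1/(x^2K_0(x))$ exceeds $c(2+L)$. Therefore, up to absolute constant factors,

$$
T^*\asymp\frac{r^2}{D}\,\frac{\ln(1/\epsilon)}{\ln^2\big(2+\ln(1/\epsilon)\big)} .\tag{32}
$$

The time no longer depends on the hyperfine coupling. For $T\gg r^2/D$, the smallest error obeys

$$
\ln\frac1\epsilon\asymp\frac{DT}{r^2}\ln^2\frac{DT}{r^2}.
$$

For comparison, in second-order theory the magnon admixture of a qubit is $g^2\rho^2/4\pi D^2$. Its product with the exchange time $\pi/2J$ is at least $cr^2/D$. Keeping that admixture below $\epsilon$ therefore costs a time of order at least $r^2/(D\epsilon)$. In (32), the factor $1/\epsilon$ is replaced by one that grows more slowly than $\ln(1/\epsilon)$.

## 6. Conclusion

Within the magnon model, state transfer and entanglement between distant nuclear qubits, conjectured in [4], are possible at every distance and with arbitrarily small error. The uniform field is the only control required, and it is optimal up to a constant factor. At fixed error, the time depends logarithmically on distance below $D/g$ and quadratically above it.

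For the FeCO$_3$ fields quoted in [5], $A\sim10^8\ \mathrm{s^{-1}}$ and a plate of atomic thickness, the crossover lies near $10^5$ lattice parameters. Ordinary nuclear registers therefore belong to case a). Case b) becomes relevant at shorter distances for more strongly coupled qubits. The theorem also applies to any other pair of emitters described by (2), such as atoms at a two-dimensional photonic band edge.

The results are exact for the Hamiltonian (2), which assumes the collinear phase and a parabolic band. It leaves out damping, the upper magnon branch and the longitudinal hyperfine term. The lower bound concerns two qubits in a uniform plate under excitation-conserving control. It does not cover measurements, radio-frequency pulses during the transfer, relay qubits, waveguides or short-wave features of the lattice spectrum. Direct gates on the doubly excited state have not been treated, and the best constant in (32) remains open.
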